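\documentclass[10pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\NP}{\operatorname{NP}}

\begin{document}

\title{On the meromorphy and Newton polygons \\ of partial $T$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Haessig \cite{H2} proved that partial $T$-adic $L$-functions are $T$-adic meromorphic, that they become rational at characters of $p$-power conductor, and that Newton-over-Hodge estimates hold in both settings. We give a short proof of these theorems, with the same bounds, using determinants of explicit finite matrices.
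\end{abstract}

\tableofcontents
\vspace{1em}

\section{Introduction}

Fix a power $q = p^a$ of a prime $p$. We write $\Q_{p^r}$ for the degree $r$ unramified extension of $\Q_p$, $\Z_{p^r}$ for its valuation ring, and $\mu_r$ for the $r$-th roots of unity. Our data are a Laurent polynomial with Teichm\"uller coefficients,
\[
f(x) = \sum_{u \in \supp(f)} c_u x^u \in \Z_q[x_1^{\pm 1}, \dots, x_n^{\pm 1}], \qquad c_u \in \mu_{q-1},
\]
and a tuple $\bd = (d_1, \dots, d_n)$ of positive integers with least common multiple $d$. They determine the \emph{partial $T$-adic exponential sums} and their \emph{$L$-function}:
\[
S_\bd(f, k; T) := \sum_{x \in \prod_i \mu_{q^{kd_i} - 1}} (1 + T)^{\Tr_{\Q_{q^{kd}}/\Q_p}(f(x))},
\qquad
L_\bd(f, T; s) := \exp\Big( \sum_{k \ge 1} S_\bd(f, k; T) \frac{s^k}{k} \Big).
\]
A series $\sum a_i(T) s^i$ is \emph{$T$-adic entire} if $\ord_T(a_i)/i \to \infty$.

Suppose $\psi: \Z_p \to \C_p^\times$ is an additive character of conductor $p^m$, so that $\zeta_{p^m} := \psi(1)$ has order $p^m$, and put $\pi_\psi := \psi(1) - 1$. The substitution $T = \pi_\psi$ turns $(1+T)^z$ into $\psi(z)$. It therefore produces the partial exponential sums $S_{\bd,\psi}(f,k) \in \Z[\zeta_{p^m}]$ of the character $\psi$, and their $L$-function $L_{\bd,\psi}(f;s)$.

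We prove the following two theorems, which are \cite[Theorems 1.1 and 1.2]{H2}. The Hodge polygons in them are those of \cite{H2}, and are recalled in Section~\ref{sec:noh}.

\begin{theorem}\label{thm:mero}
One can write $L_\bd(f, T; s) = A(T,s)/B(T,s)$, where $A, B \in 1 + s\Z_p[[T]][[s]]$ are $T$-adic entire and
\[
\NP_T(A), \ \NP_T(B) \;\ge\; a(p-1) \cdot \HP_\bd(\Delta)^{\oplus 2^{n-1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:rat}
For $\psi$ of conductor $p^m$, one can write $L_{\bd,\psi}(f;s)^{(-1)^{n-1}} = A(s)/B(s)$, where $A, B \in 1 + s\Z[\zeta_{p^m}][s]$ are coprime polynomials and
\[
\NP_q(A) \;\ge\; \HP^+_{\bd,\psi}(\Delta), \qquad \NP_q(B) \;\ge\; \HP^-_{\bd,\psi}(\Delta).
\]
\end{theorem}

Partial zeta functions originate with Wan \cite{W1}, where a construction of Faltings unfolds the variables at the cost of twisting Frobenius by a cyclic shift $\sigma$. Wan \cite{W2} proved rationality $\ell$-adically by comparing the twists by $\sigma$ and by $\sigma^b$ for $b$ prime to $d$; see also Fu and Wan \cite{FW}. Haessig \cite{H1} carried this method over to Dwork theory. The $T$-adic theory, including the splitting function and the weight estimate used below, is due to Liu and Wan \cite{LW}, who treat the case $d = 1$.

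The closest work is \cite{H2}. From it we take the unfolding and the shape of the factorization in Theorem~\ref{thm:factor}; what is new is the proof, which rests on two observations. First, the substitution $y_{i,j} \mapsto y_{i,bj}$, which appears in \cite[Lemma 5.2]{H2} as a bijection between sets of points, commutes with Frobenius. It thus identifies the eigenspaces of $\sigma$ whose eigenvalues have the same order. This replaces the spectral theory of completely continuous operators and the trace formulas for the powers of $\sigma$. Second, each eigenspace has a basis of orbit sums, in which Frobenius is a product of $a$ explicit integral matrices, even when $p \mid d$. Integrality, entireness and the Hodge bound can all be read off from this product. This replaces the Euler product, the integral closure argument, the construction of orthonormal bases, and Dwork's estimate for semilinear operators.

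Three of our devices are classical. Finite truncations and Hankel determinants are used as in Dwork \cite{D}, although we do not need his general rationality criterion. Our estimate of minors is the exterior power argument for Newton-over-Hodge; cf.\ Katz \cite{Ka}. No result of the papers above is assumed. We quote only three textbook facts: the integrality of the Artin--Hasse series, the factorization of $p$-adic entire functions, and Kronecker's criterion.

\section{Trace formula via truncation}\label{sec:trace}

In this section we unfold $f$ and prove a finite-dimensional form of the twisted trace formula of \cite{H1, H2}. Put $N := d_1 + \dots + d_n$ and identify
\[
\Z^N = \bigoplus_{i=1}^n \Z[X]/(X^{d_i} - 1),
\]
so that $v = (v_{i,j})$ has $i$-th component $v_i(X) = \sum_{j=0}^{d_i - 1} v_{i,j} X^j$. We regard $\Z^n \subset \Z^N$ as the tuples of constants, and write $y^v := \prod y_{i,j}^{v_{i,j}}$, with $j$ read modulo $d_i$. Let $\sigma$ be multiplication by $X$, and for $b \in (\Z/d\Z)^\times$ let $\rho_b$ be the substitution $X \mapsto X^b$. These maps permute the coordinates of $\Z^N$, and
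\[
\sigma^d = 1, \qquad \rho_b \sigma = \sigma^b \rho_b.
\]

Let $\Delta \subset \R^N$ be the convex hull of $0$ and the points $\sigma^j u$ with $u \in \supp(f)$. This is the Newton polyhedron at infinity of the unfolded polynomial $\sum_{j=0}^{d-1} f(y_{1,j}, \dots, y_{n,j})$. Let $M$ be the set of lattice points in the cone $\R_{\ge 0}\Delta$, and give $v \in M$ the weight $w(v) := \min\{c \ge 0 : v \in c\Delta\}$. The weight is homogeneous and subadditive, and each set $M_h := \{v \in M : w(v) \le h\}$ is finite.

The Artin--Hasse series $\AH(t) := \exp(\sum_{i \ge 0} t^{p^i}/p^i)$ lies in $1 + t + t^2\Z_p[[t]]$ \cite[Chapter IV]{Ko}. Hence there is a $\pi \in T\Z_p[[T]]$ with $\AH(\pi) = 1 + T$. Define $\beta_v \in \Z_q[[T]]$ by
\[
F(y) := \prod_{j \in \Z/d\Z} \ \prod_{u \in \supp(f)} \AH\big(\pi c_u y^{\sigma^j u}\big) = \sum_{v \in \Z^N} \beta_v y^v.
\]

\begin{lemma}\label{lem:beta}
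\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $M$ and the functions $w$ and $v \mapsto \beta_v$ are invariant under $\sigma$ and every $\rho_b$.
\item We have $\beta_v = 0$ for $v \notin M$. For $u, v \in M$,
\[
\ord_T \beta_v \ge w(v) \qquad \text{and} \qquad \ord_T \beta_{pv - u} \ge p\,w(v) - w(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u \in \supp(f)$, the maps $\sigma$ and $\rho_b$ send $\sigma^j u$ to $\sigma^{j+1} u$ and $\sigma^{bj} u$. So they preserve $\Delta$ and permute the factors of $F$, which gives (i). If $\pi^i y^v$ occurs in the expansion of $F$, then $v$ is a sum of $i$ points of $\Delta$, so $v \in M$ and $w(v) \le i$. The last inequality follows because $p\,w(v) \le w(pv - u) + w(u)$ whenever $pv - u \in M$.
\end{proof}

Let $K := \Q_q(\mu_d)$, and let $\tau$ be the Frobenius automorphism of $\Q_q/\Q_p$. Field automorphisms will act on series coefficientwise, fixing $T$. Let $V_h$ be the $K((T))$-vector space with basis $\{y^u\}_{u \in M_h}$, and define linear maps of $V_h$ by
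\[
\alpha_r(y^u) := \sum_{v \in M_h} \tau^r(\beta_{pv - u})\, y^v \quad (r \in \Z/a\Z), \qquad \Phi := \alpha_{a-1} \cdots \alpha_1 \alpha_0.
\]
By Lemma~\ref{lem:beta}(i), $\sigma$ and $\rho_b$ act on $V_h$ through the exponents, and they commute with every $\alpha_r$.

\begin{theorem}\label{thm:trace}
For $k \ge 1$ we have, in the $T$-adic topology,
\[
S_\bd(f, k; T) = \prod_{i=1}^n (q^{kd_i} - 1) \cdot \lim_{h \to \infty} \Tr(\Phi^k \sigma \mid V_h).
\]
\end{theorem}

\begin{proof}
Put $\ell := ak$ and $Q := q^k = p^\ell$. For $z \in \mu_{Q^d - 1}$, all the powers $z^{p^i}$ have the same trace to $\Q_p$, so taking logarithms shows that
\[
(1+T)^{\Tr_{\Q_{Q^d}/\Q_p}(z)} = \prod_{r=0}^{\ell - 1} \prod_{j=0}^{d-1} \AH\big(\pi z^{p^r Q^j}\big).
\]
Given $x \in \prod_i \mu_{Q^{d_i} - 1}$, set $y_{i,j} := x_i^{Q^j}$. Then $(c_u x^u)^{Q^j} = c_u y^{\sigma^j u}$. Taking $z = c_u x^u$ and multiplying over $u$, we get
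\[
(1+T)^{\Tr_{\Q_{Q^d}/\Q_p}(f(x))} = \prod_{r=0}^{\ell-1} F^{\tau^r}(y^{p^r}) = \sum_{v^{(0)}, \dots, v^{(\ell-1)} \in \Z^N} y^{v} \prod_{r=0}^{\ell-1} \tau^r(\beta_{v^{(r)}}), \qquad v := \sum_{r} p^r v^{(r)}.
\]
The terms of this sum tend to $0$ by Lemma~\ref{lem:beta}(ii).

Now sum over $x$. The character $x \mapsto y^v = \prod_i x_i^{v_i(Q)}$ is trivial precisely when $Q^{d_i} - 1$ divides $v_i(Q)$ for all $i$. Since $\Z[X]/(X^{d_i} - 1, Q - X) = \Z/(Q^{d_i} - 1)$, this says that $v = (Q - \sigma)u_\ell$ for some $u_\ell \in \Z^N$, and then necessarily
\begin{equation}\label{eq:u}
u_\ell = \sum_{j \ge 0} Q^{-j-1} \sigma^j v \qquad \text{in } \R^N.
\end{equation}
Define $u_{\ell-1}, \dots, u_0$ in turn by $v^{(r)} = p u_{r+1} - u_r$. Telescoping gives $v = Q u_\ell - u_0$. Thus the tuples $(v^{(r)})$ which survive the summation correspond bijectively to the sequences $u_0, \dots, u_\ell \in \Z^N$ with $u_0 = \sigma u_\ell$, and
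\[
S_\bd(f, k; T) = \prod_{i=1}^n (Q^{d_i} - 1) \sum_{\substack{u_0, \dots, u_\ell \\ u_0 = \sigma u_\ell}} \ \prod_{r=0}^{\ell-1} \tau^r(\beta_{p u_{r+1} - u_r}).
\]
In a nonzero term every $v^{(r)}$ lies in $M$. Then so does $u_\ell$, by \eqref{eq:u}, and so do $u_0 = \sigma u_\ell$ and, inductively, $u_{r+1} = (u_r + v^{(r)})/p$. The sum may therefore be taken over $u_r \in M$. Its part with all $u_r \in M_h$ is $\Tr(\Phi^k \sigma \mid V_h)$.
\end{proof}

\section{Factorization of the $C$-function}\label{sec:C}

In this section we express the $C$-function
\[
C_\bd(f, T; s) := \exp\Big( -\sum_{k \ge 1} \frac{S_\bd(f, k; T)}{\prod_i (q^{kd_i} - 1)} \, \frac{s^k}{k} \Big)
\]
through the eigenspaces $V_h^\zeta := \ker(\sigma - \zeta \mid V_h)$, for $\zeta \in \mu_d$. These are stable under the $\alpha_r$, and $V_h$ is their direct sum.

\begin{lemma}\label{lem:order}
The polynomial $E_{e,h}(T,s) := \det(1 - s\Phi \mid V_h^\zeta)$ is the same for all $\zeta$ of a given order $e \mid d$.
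\end{lemma}

\begin{proof}
Every root of unity of the same order as $\zeta$ is $\zeta^b$ for some $b \in (\Z/d\Z)^\times$. Since $\sigma \rho_b^{-1} = \rho_b^{-1} \sigma^b$, the map $\rho_b^{-1}$ is an isomorphism $V_h^\zeta \to V_h^{\zeta^b}$, and it commutes with $\Phi$.
\end{proof}

For $e \mid d$, choose a set $R_e$ of representatives for those $\sigma$-orbits in $M$ whose size is divisible by $e$. Write $w(I) := \sum_{u \in I} w(u)$, and put
\[
H_e(i) := \min \{ w(I) : I \subseteq R_e, \ |I| = i \},
\]
with $\min \emptyset = \infty$. Each $M_h$ is finite, so $H_e(i)/i \to \infty$.

\begin{lemma}\label{lem:E}
As $h \to \infty$, the $E_{e,h}$ converge coefficientwise to a series $E_e \in 1 + s\Z_p[[T]][[s]]$. The coefficient of $s^i$ in $E_e$ has $T$-adic order at least $a(p-1)H_e(i)$. In particular, $E_e$ is $T$-adic entire.
\end{lemma}

\begin{proof}
Let $\zeta$ have order $e$, and let $o(u)$ be the size of the orbit of $u$. In an element of $V_h^\zeta$, the coefficient of $y^u$ determines the coefficients along the whole orbit, and it vanishes unless $\zeta^{o(u)} = 1$. Hence $V_h^\zeta$ has the basis
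\begin{equation}\label{eq:basis}
\xi_u := \sum_{j=0}^{o(u) - 1} \zeta^{-j} y^{\sigma^j u} \qquad (u \in R_e \cap M_h),
\end{equation}
and the coordinate along $\xi_v$ is the coefficient of $y^v$. In this basis $\alpha_r$ has the matrix
\[
A_{r,\zeta}(v, u) = \sum_{j=0}^{o(u) - 1} \zeta^{-j}\, \tau^r(\beta_{pv - \sigma^j u}),
\]
and $E_{e,h} = \det(1 - sA_{a-1,\zeta} \cdots A_{0,\zeta})$.

The entries lie in $\mathcal{O}_K[[T]]$, where $\mathcal{O}_K$ is the valuation ring of $K$. If $g \in \Gal(K/\Q_p)$ restricts to $\tau^c$ on $\Q_q$, then $g(A_{r,\zeta}) = A_{r+c,\, g(\zeta)}$. Rotating the factors of a product does not change its characteristic polynomial, so $g$ fixes $E_{e,h}$ by Lemma~\ref{lem:order}. Thus $E_{e,h} \in \Z_p[[T]][s]$.

By the Cauchy--Binet formula, the coefficient of $(-s)^i$ in $E_{e,h}$ is
\[
\sum_{(I_r)} \ \prod_{r \in \Z/a\Z} \det A_{r,\zeta}[I_{r+1}, I_r],
\]
where each $I_r$ runs over the $i$-element subsets of $R_e \cap M_h$, and $[I, I']$ selects the rows $I$ and the columns $I'$. Lemma~\ref{lem:beta} gives $\ord_T A_{r,\zeta}(v,u) \ge p\,w(v) - w(u)$, so the term indexed by $(I_r)$ has order at least
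\[
\sum_{r \in \Z/a\Z} \big( p\,w(I_{r+1}) - w(I_r) \big) = (p-1) \sum_{r \in \Z/a\Z} w(I_r) \;\ge\; a(p-1) H_e(i).
\]
Increasing $h$ leaves the existing terms unchanged, and the new terms have order greater than $(p-1)h$. This proves both the convergence and the bound.
\end{proof}

\begin{theorem}\label{thm:factor}
With $\mu$ the M\"obius function, $C_\bd(f, T; s) = \prod_{e \mid d} E_e(T,s)^{\mu(e)}$.
\end{theorem}

\begin{proof}
We have $\Tr(\Phi^k \sigma \mid V_h) = \sum_\zeta \zeta \Tr(\Phi^k \mid V_h^\zeta)$, and the roots of unity of order $e$ add up to $\mu(e)$. By Lemma~\ref{lem:order},
\[
\exp\Big( -\sum_{k \ge 1} \Tr(\Phi^k \sigma \mid V_h) \frac{s^k}{k} \Big) = \prod_{e \mid d} E_{e,h}(T,s)^{\mu(e)}.
\]
Let $h \to \infty$, using Theorem~\ref{thm:trace} on the left and Lemma~\ref{lem:E} on the right.
\end{proof}

For $J \subseteq \{1, \dots, n\}$, put $d_J := \sum_{i \in J} d_i$ and $\varepsilon(J) := (-1)^{|J|}$. Define the $T$-adic entire series
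\begin{equation}\label{eq:U}
U^\pm(T,s) := \prod_{J} \ \prod_{\substack{e \mid d \\ \mu(e) = \pm\varepsilon(J)}} E_e(T, q^{d_J} s) \;\in\; 1 + s\Z_p[[T]][[s]].
\end{equation}

\begin{corollary}\label{cor:L}
$L_\bd(f, T; s)^{(-1)^{n-1}} = U^+(T,s)/U^-(T,s)$.
\end{corollary}

\begin{proof}
Since $\prod_i (q^{kd_i} - 1) = (-1)^n \sum_J \varepsilon(J) q^{kd_J}$, the left side equals $\prod_J C_\bd(f, T; q^{d_J}s)^{\varepsilon(J)}$. Now apply Theorem~\ref{thm:factor}.
\end{proof}

\section{Rationality via Hankel determinants}\label{sec:rat}

We now fix $\psi$ of conductor $p^m$ and abbreviate $S_k := S_{\bd,\psi}(f,k)$. Either $\pi_\psi = 0$ or $\ord_p \pi_\psi = 1/((p-1)p^{m-1})$, so
\begin{equation}\label{eq:sp}
\ord_q g(\pi_\psi) \;\ge\; \frac{\ord_T g}{a(p-1)p^{m-1}} \qquad \text{for all } g \in \Z_p[[T]].
\end{equation}
Hence the series $U^\pm(\pi_\psi, s)$ are entire on $\C_p$, with integral coefficients. An entire series with constant term $1$ is a product of factors $1 - \lambda s$, where the $\lambda$ are finite in number or tend to $0$, and the $\ord_q \lambda$ are the slopes of its $q$-adic Newton polygon \cite[Chapter IV]{Ko}. Specializing Corollary~\ref{cor:L} and cancelling common factors, we obtain
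\begin{equation}\label{eq:lambda}
L_{\bd,\psi}(f;s) = \prod_{\lambda \in \Lambda} (1 - \lambda s)^{-\nu_\lambda}, \qquad S_k = \sum_{\lambda \in \Lambda} \nu_\lambda \lambda^k.
\end{equation}
Here the $\nu_\lambda$ are nonzero integers, and $\Lambda$ is a set of nonzero integral elements of $\C_p$, only finitely many of which have order below any given bound.

\begin{theorem}\label{thm:finite}
The set $\Lambda$ is finite, and $L_{\bd,\psi}(f;s)$ is a quotient of coprime polynomials in $1 + s\Z[\zeta_{p^m}][s]$.
\end{theorem}

\begin{proof}
Let $D_r := \det(S_{i+j-1})_{1 \le i,j \le r}$. By \eqref{eq:lambda} and the Cauchy--Binet and Vandermonde formulas,
\[
D_r = \sum_{\{\lambda_1, \dots, \lambda_r\} \subseteq \Lambda} \ \prod_i \nu_{\lambda_i} \lambda_i \prod_{i < j} (\lambda_i - \lambda_j)^2.
\]
Given $c > 0$, let $t$ be the number of $\lambda \in \Lambda$ with $\ord_q \lambda < c$. For $r > t$, every term has order at least $c(r-t)(r-t-1)$. Thus $\ord_q(D_r)/r^2 \to \infty$. On the other hand, $S_k$ is a sum of at most $q^{Nk}$ roots of unity, so $D_r \in \Z[\zeta_{p^m}]$ has all its complex conjugates bounded by $r!\,q^{Nr^2}$. The norm of $D_r$ is then a rational integer of size $q^{O(r^2)}$ and of $q$-adic order at least $\ord_q D_r$. This forces $D_r = 0$ for all large $r$.

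By Kronecker's criterion \cite[Chapter I]{S}, the vanishing of $D_r$ for all large $r$ is equivalent to the rationality of
\[
\sum_{k \ge 1} S_k s^{k-1} = \sum_{\lambda \in \Lambda} \frac{\nu_\lambda \lambda}{1 - \lambda s}.
\]
This function has a pole at each $1/\lambda$, so $\Lambda$ is finite and $L_{\bd,\psi}(f;s)$ is rational. The Taylor coefficients of $L_{\bd,\psi}(f;s)$ lie in $\Q(\zeta_{p^m})$, and hence so do the coefficients of its reduced numerator and denominator, normalized to have constant term $1$. Finally, for any non-archimedean absolute value on $\overline{\Q}$, the series $\sum S_k s^{k-1}$ converges on $|s| < 1$ and so has no pole there. Therefore every $\lambda$ is an algebraic integer, and both polynomials have coefficients in $\Z[\zeta_{p^m}]$.
\end{proof}

\section{Newton-over-Hodge estimates}\label{sec:noh}

In this section we recall the Hodge polygons and complete the proofs. We describe a polygon $\mathcal P$ by its multiset of slopes, one for each unit of horizontal length. Its height $\mathcal P(i)$ is the sum of the $i$ smallest slopes, or $\infty$ if there are fewer than $i$. Following \cite[Section 6]{H2}, $c \cdot \mathcal P$ and $\mathcal P + c$ scale and shift the slopes, $\oplus$ is the union of multisets, and $\mathcal P^{\oplus r}$ multiplies all multiplicities by $r$.

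For example, $H_e$ is the polygon with slopes $w(u)$, $u \in R_e$. In the polygon $\HP_e(\Delta)$ of \cite[Section 7]{H2}, the multiplicity of a slope $c$ is the number of eigenvalues of order $e$, counted with multiplicity, of $\sigma$ on the span of the monomials of weight $c$. There are $\varphi(e)$ roots of unity of order $e$, so the basis \eqref{eq:basis} shows that $\HP_e(\Delta)^{\oplus 1/\varphi(e)} = H_e$. The definitions in \cite[Sections 7 and 9]{H2} therefore read
\begin{gather*}
\HP^\pm(\Delta) := \bigoplus_{e \mid d, \ \mu(e) = \pm 1} H_e, \qquad \HP_\bd(\Delta) := \HP^+(\Delta) \oplus \HP^-(\Delta), \\
\HP^\pm_{\bd,\psi}(\Delta) := \bigoplus_{J \subseteq \{1, \dots, n\}} \Big( p^{1-m} \cdot \HP^{\pm\varepsilon(J)}(\Delta) + d_J \Big).
\end{gather*}

The inequality $\NP(U) \ge \mathcal P$ says that the coefficient of $s^i$ in $U$ has order at least $\mathcal P(i)$ for every $i$. Since $\mathcal P(i) + \mathcal P'(j) \ge (\mathcal P \oplus \mathcal P')(i+j)$, we have
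\begin{equation}\label{eq:prod}
\NP(U) \ge \mathcal P \ \text{ and } \ \NP(U') \ge \mathcal P' \quad \Longrightarrow \quad \NP(UU') \ge \mathcal P \oplus \mathcal P'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
By Corollary~\ref{cor:L}, we may take $(A,B) = (U^+, U^-)$ for odd $n$, and $(A,B) = (U^-, U^+)$ for even $n$. Each squarefree $e \mid d$ occurs exactly $2^{n-1}$ times in each of the two products \eqref{eq:U}. Lemma~\ref{lem:E} gives $\NP_T(E_e(T, q^{d_J}s)) \ge a(p-1) \cdot H_e$, and \eqref{eq:prod} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
The polynomials $A$ and $B$ are provided by Theorem~\ref{thm:finite}. By Lemma~\ref{lem:E} and \eqref{eq:sp},
\[
\NP_q\big(E_e(\pi_\psi, q^{d_J}s)\big) \;\ge\; p^{1-m} \cdot H_e + d_J.
\]
Hence $\NP_q(U^\pm(\pi_\psi, s)) \ge \HP^\pm_{\bd,\psi}(\Delta)$ by \eqref{eq:U} and \eqref{eq:prod}. Now $A$ and $B$ arise from $U^+(\pi_\psi, s)$ and $U^-(\pi_\psi, s)$ by deleting linear factors. This deletes slopes, which can only raise a polygon.
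\end{proof}

\end{document}
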